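# A short construction of Weil representations and extraspecial towers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Following Glasby and Howlett [4], call a group an *extraspecial tower* if it has normal subgroups $N_1>N_2>\cdots$, the first being the whole group, with $N_j/N_{j+1}$ extraspecial and $N_{j+1}\le N_j'$ for all $j$. They built towers of unbounded height in which each factor acts on the next through a smallest possible module. We give a shorter proof of this result and of the theorem on which it rests.

Write $Q$ and $D$ for the quaternion and dihedral groups of order 8, write $E$ for the nonabelian group of order $p^3$ and odd exponent $p$, and let exponents denote central powers. The principal example, in which $p=3$, is
$$\mathrm{GL}_2(3)\ltimes E\ltimes Q^3\ltimes E^4\ltimes Q^{81}\ltimes E^{2^{80}}\ltimes\cdots.\tag{$*$}$$

To add a factor to a tower, one must extend a representation of an extraspecial group to its semidirect product with a symplectic, general linear or unitary group. The extension must be defined over the same field and preserve the same forms. The main theorem of [4], stated below as Theorem 2.1, gives it by an explicit formula, signs included. The proof in [4] evaluates a factor set. It determines the radical of a quadratic form, proves a dimension formula and diagonalizes the form. In the symplectic case it goes on to a block determinant identity for generic pairs of elements and a generation argument.

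None of these steps is needed here. Over $\mathbf C$ the absolute value of the factor set is immediate. In the linear case its values are positive, and in the unitary case they are rational, with signs forced by a congruence modulo $q+1$. In the symplectic case we never evaluate it. We let the intertwining operators act on the *regular* module of a twisted group algebra, and divide the determinant on even vectors by the determinant on odd vectors. This quotient automatically splits the factor set. It can also be read off, because the only block that contributes is a rescaled character table. One calculation thus gives both the splitting and its formula.

Weil representations of all three kinds were studied by Gérardin [3]. The operators of Section 3 and their basic properties are due to Ward [12], and the forms $F_g$ to Wall [11]. The symplectic formula amounts to the character formula treated by Thomas [10] and by Aubert and Przebinda [1]. The closest earlier work is Ward's elementary proof of that formula [13] and its extension to abelian groups of odd order by Ladisch [8]. Using a quotient of determinants to show that *some* splitting exists is a known device; see [8, §4], and compare [2, 7]. In [8] the quotient is taken on the simple module, and the closed formula requires a separate argument. The link between Gauss sums and determinants of character tables goes back to Schur [9] (see also [6]), and the congruence is an orbit count of a familiar kind. What we believe to be new is the direct evaluation on the regular module, together with the use of the congruence in place of a computation of the unitary factor set.

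## 2. Extraspecial groups defined by forms

Let $K$ be a finite field of characteristic $p$, with trace map $T\colon K\to\mathbf F_p$, and let $V\ne0$ be a finite-dimensional $K$-space. Linear maps act on the right. Fix a form $F$ on $V$ of one of three kinds.

1. $|K|=q$ is odd, and $F$ is nondegenerate and alternating.
2. $|K|=q$, $V=W^*\oplus W$, and $F((\alpha,x),(\beta,y))=x\beta$.
3. $|K|=q^2$, $\bar a=a^q$, and $F=\lambda H$, where $H$ is a nondegenerate Hermitian form and $\lambda\ne\bar\lambda$.

In Cases 1 and 2 put $\bar a=a$. Sesquilinear forms are linear in the first variable.

Let $f=T\circ F$. The form $F(x,y)-\overline{F(y,x)}$ is, respectively, $2F$, the standard alternating form on $W^*\oplus W$, or $(\lambda-\bar\lambda)H$. It is nondegenerate, and hence so is its trace $f(x,y)-f(y,x)$. The multiplication
$$(x,z)(y,z')=(x+y,\;z+z'+f(x,y))$$
therefore makes $V\times\mathbf F_p$ an extraspecial group $E(F)$.

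Let $G(F)$ be the group of $K$-linear isometries of $F$, or equivalently of $f$. It acts on $E(F)$ by $(x,z)^g=(xg,z)$. In Cases 1 and 3 it is a symplectic or unitary group. In Case 2 it preserves the left and right radicals $W^*$ and $W$, and is $\mathrm{GL}(W)$.

For $g\in G(F)$ put $I(g)=V(1-g)$ and $i(g)=\dim_K I(g)$. In Case 2 the number $i(g)$ is even, since the actions on $W$ and $W^*$ are contragredient. Define a sesquilinear form on $I(g)$ by
$$F_g\bigl(u(1-g),\,y\bigr)=F(u,y).$$
The identity $F(u,v(1-g))=F(u(1-g^{-1}),v)$ shows that $F_g$ is well defined, and that it is nondegenerate in Case 1. Expanding both sides gives
$$F(u(1-g),v(1-g))=F(u,v(1-g))+F(u(1-g),v),$$
so in Case 1
$$F(x,y)=F_g(x,y)-F_g(y,x)\qquad(x,y\in I(g)).\tag{1}$$

Now let $K'$ be any field containing a primitive $p$th root of unity $\epsilon$, and put $\psi(a)=\epsilon^{T(a)}$. In Case 1 let $\chi$ be the quadratic character of $K$, and let $\theta=\sum_{a\in K}\psi(a^2)$. Define
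$$\mu(g)=\begin{cases}|I(g)|^{-1}\,\theta^{\,i(g)}\,\chi(\det F_g)&\text{in Case 1,}\\ q^{-i(g)/2}&\text{in Case 2,}\\ (-q)^{-i(g)}&\text{in Case 3.}\end{cases}$$

**2.1 Theorem.** *Let $\rho$ be a representation of $E(F)$ over $K'$ in which $(0,1)$ acts as the scalar $\epsilon$, and put*
$$s(g)=|V|^{-1}\sum_{y\in V}\rho(y,0)\rho(yg,0)^{-1}.$$
*Then $\mu(g)\neq0$ for all $g\in G(F)$, and*
$$g(x,z)\mapsto\mu(g)^{-1}s(g)\rho(x,z)$$
*is a representation of $G(F)\ltimes E(F)$ extending $\rho$. It preserves every sesquilinear form that $\rho$ preserves. Moreover, $\mu(g^{-1})^\eta=\mu(g)$ for any automorphism $\eta$ of $K'$ that inverts $\epsilon$.*

These are the splittings of [4, Theorems 6.1, 6.3 and 6.5]. (The exponent printed as $i(g)$ in Theorem 6.3 of the arXiv version should be $-i(g)$; compare Lemma 3.1(b) below.) The proof occupies the next two sections.

## 3. Constructing the intertwining operators

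Until the last step of the proof we work over $\mathbf C$, defining $\psi$, $\theta$ and $\mu$ by means of a complex primitive $p$th root of unity $\zeta$. Let $A$ be the algebra with basis $\{e_x\mid x\in V\}$ and multiplication
$$e_xe_y=\psi(F(x,y))\,e_{x+y}.$$
Its identity is $e_0$, and each $e_x$ is a unit. Since $e_y^{-1}e_xe_y=\zeta^{f(x,y)-f(y,x)}e_x$, the centre of $A$ consists of the scalars.

Let $*$ be the conjugate-linear anti-automorphism with $e_x^*=e_x^{-1}$. If $a=\sum a_xe_x$, then the coefficient of $e_0$ in $aa^*$ is $\sum|a_x|^2$. For a sesquilinear form $\gamma$ on a subspace $J$ of $V$, write
$$S(\gamma)=\sum_{x\in J}\psi(\gamma(x,x)).$$
Finally, put $s(g)=|V|^{-1}\sum_{y\in V}e_ye_{yg}^{-1}\in A$.

**3.1 Lemma.** *Let $g,h\in G(F)$.*

(a) $s(g)=|I(g)|^{-1}\sum_{x\in I(g)}\psi(F_g(x,x))\,e_x$.

(b) *We have $e_xs(g)=s(g)e_{xg}$, $\;s(g)^*=s(g^{-1})$ and $s(g)s(g)^*=|I(g)|^{-1}$.*

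(c) *Let $\gamma$ be the form $F_g+F_h-F$ on $J=I(g)\cap I(h)$, and let $m=i(g)+i(h)-i(gh)$. Then $m\ge0$, and $s(g)s(h)=\sigma(g,h)s(gh)$, where*
$$\sigma(g,h)=|K|^{-m}S(\gamma)\qquad\text{and}\qquad|S(\gamma)|=|K|^{m/2}.$$

*Proof.* (a) Let $x=y(1-g)$. Then $e_ye_{yg}^{-1}=\psi(-F(x,yg))e_x$, and
$$-F(x,yg)=F(y,y)-F(y,yg)=F_g(x,x).$$
Each $x\in I(g)$ arises from $|V|/|I(g)|$ vectors $y$.

(b) As $g$ preserves $F$, we have $e_x(e_ye_{yg}^{-1})e_{xg}^{-1}=e_{x+y}e_{(x+y)g}^{-1}$. Summing over $y$ gives the first equation, and the second is clear from the definition. So $s(g)s(g)^*$ is central. It therefore equals its coefficient of $e_0$, which is $|I(g)|^{-1}$ by (a).

(c) Since $1-gh=(1-g)+g(1-h)$, we have $m\geq0$. By (b), the element $s(g)s(h)s(gh)^{-1}$ is central, and so is a scalar $\sigma(g,h)$. Comparing coefficients of $e_0$ in $s(g)s(h)=\sigma(g,h)s(gh)$ gives $\sigma(g,h)=|K|^{-m}S(\gamma)$. Multiplying each side of the same equation by its image under $*$ gives $|\sigma(g,h)|^2=|K|^{-m}$. ∎

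## 4. Determining the signs

We shall prove that
$$\sigma(g,h)=\mu(g)\mu(h)\mu(gh)^{-1}.\tag{2}$$
Cases 2 and 3 follow from one lemma.

**4.1 Lemma.** *Let $\gamma$ be a sesquilinear form on a subspace $J$ of $V$, and suppose that $|S(\gamma)|=|K|^{m/2}$ for some integer $m\ge0$.*

(a) *In Case 2, if $J=J_1\oplus J_2$ with $\gamma(J_1,J)=\gamma(J,J_2)=0$, then $S(\gamma)=q^{m/2}$.*

(b) *In Case 3, $S(\gamma)=(-q)^m$.*

*Proof.* (a) Here $S(\gamma)=\sum_{x_2\in J_2}\sum_{x_1\in J_1}\psi(\gamma(x_2,x_1))$. Each inner sum is $0$ or $|J_1|$, so $S(\gamma)\ge0$.

(b) The norm $a\mapsto a\bar a$ takes each value in $\mathbf F_q^\times$ exactly $q+1$ times. So the nonzero vectors of a line $Kx$ contribute
$$(q+1)\sum_{t\in\mathbf F_q^\times}\psi(t\gamma(x,x))$$
to $S(\gamma)$, and the last sum is $q-1$ or $-1$. The zero vector contributes $1$. Thus $S(\gamma)$ is an integer congruent to $1$ modulo $q+1$. The integers of absolute value $q^m$ are $\pm(-q)^m$. They are congruent to $\pm1$, and $q+1\geq3$. ∎

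In Case 2, the form $\gamma$ of Lemma 3.1(c) satisfies the hypothesis of (a) with $J_1=J\cap W^*$ and $J_2=J\cap W$, because $W^*$ and $W$ are $G(F)$-invariant and are the left and right radicals of $F$. Hence $\sigma(g,h)=q^{-m/2}$ in Case 2, and $\sigma(g,h)=(-q)^{-m}$ in Case 3. This proves (2) in both cases.

We turn to Case 1. Let $X$ be a finite-dimensional complex space with a linear map $\iota$ such that $\iota^2=1$, and let $X^\pm$ be the eigenspaces of $\iota$. For invertible $M$ commuting with $\iota$, put
$$\Delta(M)=\det(M|X^+)\big/\det(M|X^-).$$
The function $\Delta$ is multiplicative.

**4.2 Lemma.** *Suppose that $X$ is a direct sum of $M$-invariant subspaces which are permuted by $\iota$, and that $X_0$ is the only one fixed by $\iota$. Then $\Delta(M)=\Delta(M|X_0)$.*

*Proof.* The other summands come in pairs $Y$, $Y\iota$. The maps $y\mapsto y\pm y\iota$ commute with $M$, and identify $Y$ with each of the two eigenspaces of $\iota$ on $Y\oplus Y\iota$. So the pair contributes equal factors to the numerator and the denominator. ∎

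From now on $X$ has a basis $\{e_y\mid y\in U\}$ indexed by a $K$-space $U$, and $e_y\iota=e_{-y}$. As $p$ is odd, $\iota$ fixes only the basis vector $e_0$. So if $M$ is diagonal, then $\Delta(M)$ is its entry at $0$. In particular, $\Delta(cM)=c\,\Delta(M)$ for any $M$ and any nonzero scalar $c$.

**4.3 Lemma.** *Let $B$ be a nondegenerate bilinear form on $U$, not necessarily symmetric, and let $C_B$ be the matrix with $(y,z)$-entry*
$$\psi\bigl(B(y,y)-2B(z,y)+B(z,z)\bigr).$$
*Then $C_B$ is invertible, and $\Delta(C_B)=\theta^{\dim U}\chi(\det B)$.*

*Proof.* Write $C_B=\Lambda\Phi_B\Lambda$, where $\Lambda$ is diagonal with entries $\psi(B(y,y))$, and $\Phi_B$ has entries $\psi(-2B(z,y))$. The matrix $\Phi_B$ is the character table of $U$, so it is invertible. Since $\Delta(\Lambda)=1$, we have $\Delta(C_B)=\Delta(\Phi_B)$.

Replace $B(z,y)$ by $B(z,yt)$, where $t$ is an elementary transvection of $U$. This leaves $\det B$ unchanged, and multiplies $\Phi_B$ by a permutation matrix $P$ of order $p$ that commutes with $\iota$. The number $\Delta(P)$ is rational and its $p$th power is $1$, so it is $1$. By Gaussian elimination we may therefore assume that $B$ is diagonal, with entries $b_1,\dots,b_d$.

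The $(y,z)$-entry of $C_B$ is now $\psi(B(z-y,z-y))$. So $C_B$ is diagonal in the basis $v_\xi=\sum_y\xi(y)e_y$, where $\xi$ runs over the characters of $U$. We have $v_\xi\iota=v_{\xi^{-1}}$, and $\xi=\xi^{-1}$ only for the trivial character. By Lemma 4.2, $\Delta(C_B)$ is the eigenvalue at the trivial character:
$$\Delta(C_B)=\sum_{x\in U}\psi(B(x,x))=\prod_{j=1}^d\sum_{a\in K}\psi(b_ja^2).$$
Finally, for $b\ne0$ we have $\sum_a\psi(ba^2)=\sum_{c\ne0}\chi(c)\psi(bc)=\chi(b)\theta$. ∎

Take $X=A$, and let $M_g$ be right multiplication by $s(g)$. The map $\iota$ is an algebra automorphism fixing $s(g)$, so it commutes with $M_g$. Applying $\Delta$ to $M_gM_h=\sigma(g,h)M_{gh}$ gives
$$\Delta(M_g)\Delta(M_h)=\sigma(g,h)\Delta(M_{gh}).$$
Thus (2) in Case 1 follows from the next result.

**4.4 Proposition.** *In Case 1, $\Delta(M_g)=\mu(g)$.*

*Proof.* For each coset of $I(g)$, the span of the $e_y$ with $y$ in that coset is $M_g$-invariant. The only coset equal to its negative is $I(g)$. By Lemma 4.2 we may restrict $M_g$ to the span of the $e_y$ with $y\in I(g)$.

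For $y,z\in I(g)$, the coefficient of $e_z$ in $e_ys(g)$ is
$$|I(g)|^{-1}\psi\bigl(F_g(z-y,z-y)+F(y,z)\bigr).$$
By (1), the argument of $\psi$ equals $F_g(y,y)-2F_g(z,y)+F_g(z,z)$. So the restriction has matrix $|I(g)|^{-1}C_{F_g}$, and Lemma 4.3 applies. ∎

*Proof of Theorem 2.1.* By (2), the map $w(g)=\mu(g)^{-1}s(g)$ is a homomorphism from $G(F)$ to the units of $A$. By Lemma 3.1(b), we have $w(g)^{-1}e_xw(g)=e_{xg}$, and $w(g)w(g)^*$ is a positive scalar. That scalar is $1$, since $w(g)$ has finite order. Hence $w(g)^*=w(g^{-1})$, and Lemma 3.1(b) yields
$$\overline{\mu(g)}=\mu(g^{-1}),\qquad\mu(g)\overline{\mu(g)}=|I(g)|^{-1}.$$
In particular, $\mu(g)$ is a unit of $R=\mathbf Z[\zeta,1/p]$, and $w(g)$ lies in the $R$-span $A_R$ of the $e_x$.

Let $V'$ be the space on which $\rho$ acts. There is a ring homomorphism $R\to K'$ with $\zeta\mapsto\epsilon$, and it extends to a ring homomorphism $\pi\colon A_R\to\operatorname{End}(V')$ with $e_x\mapsto\rho(x,0)$. This carries $s(g)$ and $\mu(g)$ to the objects of the same names in the theorem. So $\mu(g)\ne0$ in $K'$, and the stated formula defines a representation.

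An automorphism $\eta$ that inverts $\epsilon$ acts on the image of $R$ as complex conjugation, which gives $\mu(g^{-1})^\eta=\mu(g)$. If $\rho$ preserves a nonzero $\eta$-sesquilinear form $F'$, then $\epsilon\epsilon^\eta=1$, and
$$F'(u\pi(a),v)=F'(u,v\pi(a^*))$$
holds whenever $a$ is an $R$-multiple of some $e_x$. By additivity it holds for all $a\in A_R$. Since $w(g)^*=w(g)^{-1}$, the operator $\pi(w(g))$ preserves $F'$. ∎

## 5. Embedding one stage in the next

We use two textbook facts (see [5, §5.5]).

- An extraspecial group of order $p^{2n+1}$ is $E^n$ if $p$ is odd and its exponent is $p$. It is $D^n$ or $D^{n-1}Q$ if $p=2$.
- Over a field containing $\epsilon$, the irreducible representation in which a given generator of the centre acts as $\epsilon$ is unique, faithful and absolutely irreducible, and has degree $p^n$. It is the tensor product of the corresponding representations of the central factors. For $E$ and $D$ these are monomial, with nonzero entries in $\langle\epsilon\rangle$. For $Q$, in odd characteristic $p'$, one may use an embedding in $\mathrm{SL}_2(p')$.

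Write $|V|=p^{2n}$. If $p$ is odd, then $E(F)$ has exponent $p$, so it is $E^n$. If $p=2$, then $(x,z)^2=(0,f(x,x))$. The sum $S(F)=\sum_x(-1)^{f(x,x)}$ is multiplicative over central factors, to which $D$ contributes $2$ and $Q$ contributes $-2$. Lemma 4.1 now shows that $E(F)\cong D^{n-1}Q$ in Case 3 with $\dim V$ odd, and that $E(F)\cong D^n$ otherwise.

Let $p'\ne p$ be a prime, and let $K'=\mathbf F_{p'}(\epsilon)$. Its degree $r$ over $\mathbf F_{p'}$ is the order of $p'$ modulo $p$. Let $\rho$ be the irreducible representation just described, acting on $W'=(K')^{p^n}$. We define a space $V'$ and a form $F'$ as follows.

1. If $E(F)\cong D^{n-1}Q$, then $\rho$ preserves the tensor product of $n-1$ standard symmetric forms and one alternating form. Take this nondegenerate alternating form as $F'$, with $V'=W'$.
2. If $E(F)\cong D^n$, or if $p$ and $r$ are both odd, take $V'=(W')^*\oplus W'$ with the form of Case 2.
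3. If $p$ is odd and $r$ is even, then the automorphism of $K'$ of order 2 inverts $\epsilon$. So the monomial matrices of $\rho$ preserve the standard Hermitian form $H'$. Take $V'=W'$ and $F'=\lambda'H'$, with $\lambda'\ne\bar\lambda'$.

**5.1 Theorem.** *The action of $E(F)$ on $V'$ extends to an embedding*
$$G(F)\ltimes E(F)\hookrightarrow G(F').$$
*As an $\mathbf F_{p'}E(F)$-module, $V'$ is irreducible in the first and third cases, and is a sum of two irreducibles in the second. No faithful $\mathbf F_{p'}E(F)$-module with a nondegenerate invariant alternating form has smaller dimension.*

*Proof.* Theorem 2.1 extends $\rho$ and preserves $F'$ in the first and third cases. In the second, add the contragredient of the extension. As $\rho$ is faithful, an element of the kernel centralizes $E(F)$. It therefore acts trivially on $V$, so it lies in $E(F)$ and is trivial.

The centre of $E(F)$ generates the scalars $K'$ over $\mathbf F_{p'}$. Hence $W'$ and its dual remain irreducible over $\mathbf F_{p'}$. For the same reason, every faithful irreducible $\mathbf F_{p'}E(F)$-module $Y$ is $W'$ for some choice of $\epsilon$, and has dimension $rp^n$. By Maschke's theorem every faithful module contains such a $Y$. This proves minimality in the first and third cases.

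In the second case, $Y$ has no nonzero invariant alternating form. For $D^n$, the invariant bilinear forms are the multiples of a symmetric one, by Schur's lemma. For $p$ and $r$ odd, $Y$ is not self-dual, because $\epsilon^{-1}$ is not an algebraic conjugate of $\epsilon$. So $Y$ is totally isotropic in any module with a nondegenerate invariant alternating form, and that module has dimension at least $2\dim Y$. ∎

## 6. Building the towers

Start with a form $F_1$ as in Section 2, in characteristic $p_1$, and choose primes $p_2,p_3,\dots$ with $p_{j+1}\ne p_j$. Let $F_{j+1}$ be the form obtained from $F_j$ and $p_{j+1}$ in Section 5. Put $E_j=E(F_j)$, and let $V_j$ be its central quotient.

**6.1 Theorem.** *There is an iterated split extension*
$$G(F_1)\ltimes E_1\ltimes E_2\ltimes\cdots$$
*in which $E_j$ acts on $V_{j+1}$ as in Theorem 5.1. The subgroup $E_1E_2\cdots$ is an extraspecial tower with factors $E_1,E_2,\dots$.*

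*Proof.* Put $\Gamma_0=G(F_1)$. If $\Gamma_{j-1}\le G(F_j)$, then $\Gamma_j=\Gamma_{j-1}\ltimes E_j$ embeds in $G(F_{j+1})$ by Theorem 5.1. In the union of the $\Gamma_j$, the subgroup $N_j=E_jE_{j+1}\cdots$ is normal, and $N_j/N_{j+1}\cong E_j$.

The centre of $E_k$ fixes no nonzero vector of $V_{k+1}$, so $[E_{k+1},E_k]$ covers $V_{k+1}$. A subgroup of an extraspecial group that covers the central quotient is the whole group. Thus $E_{k+1}\le N_j'$ for all $k\ge j$, and $N_{j+1}\le N_j'$. ∎

For example, if the $p_j$ are odd and $p_j$ divides $p_{j+1}+1$, then $F_2,F_3,\dots$ are all of the third kind. If instead we begin with a symplectic plane over $\mathbf F_3$ and alternate the primes 3 and 2, we obtain $(*)$ with $\mathrm{Sp}_2(3)$ in place of $\mathrm{GL}_2(3)$. It remains to carry one more involution up this tower.

Call a triple $(V,F,\tau)$ *standard* if one of the following holds.

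(a) $K=\mathbf F_3$, the form $F$ is alternating, and $\tau$ is linear. The space $V$ is an orthogonal sum of planes $\langle u,v\rangle$ with $F(u,v)=1$, $u\tau=u$ and $v\tau=-v$.

(b) $K=\mathbf F_4$ and $V=K^d$ with $d$ odd. The form is $F=\lambda H$ with $H$ the standard Hermitian form, and $\tau$ conjugates the coordinates.

In both cases $f(x\tau,y\tau)=f(y,x)$. It follows that $\tau$ normalizes $G(F)$ without belonging to it, and that
$$(x,z)^\tau=(x\tau,\;f(x,x)-z)$$
is an automorphism of $E(F)$ of order 2. Conjugation by this automorphism takes the action of $g\in G(F)$ to that of $\tau g\tau$. So $G^+(F)=\langle\tau\rangle\ltimes G(F)$ acts on $E(F)$.

**6.2 Proposition.** *Let $(V,F,\tau)$ be standard, and let $\{p,p'\}=\{2,3\}$. Then there is a standard triple $(V',F',\tau')$ such that the embedding of Theorem 5.1 extends to an embedding $G^+(F)\ltimes E(F)\hookrightarrow G^+(F')$.*

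*Proof.* We first find $\tau'$ such that $\tau'\rho(a)\tau'=\rho(a^\tau)$ for all $a\in E(F)$.

In (a), each plane gives a central factor generated by $(u,0)$ and $(v,0)$. The involution $\tau$ fixes the first generator and inverts the second. Represent them over $\mathbf F_4$ by a cyclic permutation matrix and by $\operatorname{diag}(1,\epsilon,\epsilon^2)^{\pm1}$, choosing the sign so that $(0,1)$ acts as $\epsilon$. Conjugating matrix entries also fixes the first and inverts the second. So on the tensor product, whose dimension is a power of 3, we may take $\tau'$ to be conjugation of coordinates. The new triple is of type (b).

In (b), each coordinate gives a central factor $Q$. It is generated by $(\lambda,0)$ and $(\lambda,0)^\tau$, which $\tau$ interchanges. Represent these by the anticommuting elements
$$\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad\begin{pmatrix}1&-1\\-1&-1\end{pmatrix}$$
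of $\mathrm{SL}_2(3)$. Both have square $-1$, and they are interchanged by conjugation by $t=\operatorname{diag}(1,-1)$. Take $\tau'=t^{\otimes d}$, and let $F'$ be the $d$th tensor power of the determinant form. As $d$ is odd, $F'$ is alternating and $\tau'$ multiplies it by $-1$. The two eigenspaces of $\tau'$ are therefore totally isotropic, and dual bases of them show that the new triple is of type (a).

In either case $f(yg,yg)=f(y,y)$, so conjugation by $\tau'$ takes $\rho(y,0)\rho(yg,0)^{-1}$ to $\rho(y\tau,0)\rho(yg\tau,0)^{-1}$. Hence $\tau's(g)\tau'=s(\tau g\tau)$. Moreover, $\mu$ is identically $1$: in $\mathbf F_4$ we have $3=-1=1$ and $\theta=1+2\epsilon=1$, while in $\mathbf F_3$ we have $-q=-2=1$. So $\tau\mapsto\tau'$ extends the embedding to a homomorphism. This is injective because $\tau'\notin G(F')$. ∎

**6.3 Theorem.** *The iterated split extension $(*)$ exists. In its initial segment $\Gamma_j=\mathrm{GL}_2(3)\ltimes E_1\ltimes\cdots\ltimes E_j$, the normal subgroups are exactly the terms of the derived series, and the derived length is $2j+4$.*

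*Proof.* For a single plane of type (a) we have $G^+(F)=\mathrm{GL}_2(3)$, and repeated use of Proposition 6.2 gives $(*)$. The remaining assertions are familiar for $\Gamma_0=\mathrm{GL}_2(3)$, and we proceed by induction.

The group $\Gamma_{j-1}$ acts faithfully and irreducibly on $V_j$. Let $N$ be normal in $\Gamma_j$, and let $Z=Z(E_j)$. If $N\cap E_j\not\le Z$, then $N\cap E_j$ covers $V_j$, so $N\ge E_j$. Otherwise $N$ acts trivially on $V_j$, so $N\le E_j$ and hence $N\le Z$. The normal subgroups are therefore $1$, $Z$, and the groups $ME_j$ with $M$ normal in $\Gamma_{j-1}$. If $M\neq1$, then $[V_j,M]=V_j$, so $(ME_j)'=M'E_j$. Since $E_j'=Z$, the induction is complete. ∎

In particular, $\mathrm{GL}_2(3)\ltimes E\ltimes Q^3\ltimes E^4$ has order $2^{11}3^{13}$ and derived length 10.

## References

1. A.-M. Aubert and T. Przebinda, *A reverse engineering approach to the Weil representation*, Cent. Eur. J. Math. **12** (2014), 1500–1585.
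2. G. Cliff, D. McNeilly and F. Szechtman, *Weil representations of symplectic groups over rings*, J. London Math. Soc. (2) **62** (2000), 423–436.
3. P. Gérardin, *Weil representations associated to finite fields*, J. Algebra **46** (1977), 54–101.
4. S. P. Glasby and R. B. Howlett, *Extraspecial towers and Weil representations*, J. Algebra **151** (1992), 236–260; arXiv:1405.7228.
5. D. Gorenstein, *Finite Groups*, Chelsea, New York, 1980.
6. S. Gurevich, R. Hadani and R. Howe, *Quadratic reciprocity and the sign of the Gauss sum via the finite Weil representation*, arXiv:0808.2447.
7. I. M. Isaacs, *Characters of solvable and symplectic groups*, Amer. J. Math. **95** (1973), 594–635.
8. F. Ladisch, *The character of the Weil representation of a finite abelian group of odd order*, arXiv:2303.09676.
9. I. Schur, *Über die Gaußschen Summen*, Nachr. Ges. Wiss. Göttingen, Math.-Phys. Kl. (1921), 147–153.
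10. T. Thomas, *The character of the Weil representation*, J. London Math. Soc. (2) **77** (2008), 221–239.
11. G. E. Wall, *On the conjugacy classes in the unitary, symplectic and orthogonal groups*, J. Austral. Math. Soc. **3** (1963), 1–62.
12. H. N. Ward, *Representations of symplectic groups*, J. Algebra **20** (1972), 182–195.
13. H. N. Ward, *Matrices for the Weil representation*, arXiv:1705.09138.
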